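\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.13in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\agl}{\widehat{\gl}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bon}{\overline{1}}
\newcommand{\btw}{\overline{2}}
\newcommand{\bth}{\overline{3}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Soliton resolution for $\agl(m|n)$]{Soliton resolution for the $\agl(m|n)$ box-ball system of arbitrary height}
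\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{soliton, crystal, cellular automaton, Lie superalgebra}

\begin{abstract}
Ryan and Solomon defined a box-ball system on the column crystals $B^{r,1}$ of $\agl(m|n)$ for $r\le m$, and proved a scattering rule for two uncoupled solitons. We show that every state resolves into elementary solitons, classify the coupled solitons, and give the scattering rule for any number of them. A state on $L$ sites separates within $L+1$ steps, which is optimal. Three of the four conjectures of Ryan and Solomon follow. The fourth holds except when $r=m$ and the speed is $n$, where it is false. We also construct commuting time evolutions for $r>m$, and prove that every state then splits into a static part and solitons.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The box-ball system (BBS) of Takahashi and Satsuma~\cite{TS90} is a cellular automaton in which blocks of balls travel at a speed equal to their length and survive collisions. It comes from the Korteweg--de Vries equation by ultradiscretisation~\cite{TTMS96}, and from solvable vertex models at $q=0$. In the second description, states are tensor products of Kirillov--Reshetikhin (KR) crystals and the time evolution is a product of combinatorial $R$-matrices~\cite{FOY00}. Rigged configurations linearise this evolution~\cite{KOSTY06}.

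Hikami and Inoue~\cite{HI00} allowed the balls to be fermionic. Yamada~\cite{Yam04} replaced the boxes by columns of height $r$ and found the two-soliton scattering rule, which Liu and Scrimshaw~\cite{LS19} extended to other affine types. Ryan and Solomon~\cite{RS22} combined columns and fermions, using the $\agl(m|n)$ crystals of Kwon and Okado~\cite{KO21}. For $r\le m$ they gave a family of solitons whose speed equals their length, and a scattering rule for two \emph{uncoupled} solitons. Their system also has \emph{coupled} solitons, about which they made four conjectures. They left aside the case $r>m$, where their carrier does not return to its initial value.

\begin{ex}[{\cite[Example~4.16]{RS22}}]\label{ex:intro}
Take $\agl(3|3)$ and $r=2$, and write a dot for the vacuum column $\binom{\bth}{\btw}$. Five time steps take
\[
\tbinom{\bon}{2}\tbinom{\bon}{1}\cdot\cdot\tbinom{\bon}{1}\ \text{ (from site $1$)}
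\qquad\text{to}\qquad
\tbinom{\bth}{\bon}\tbinom{\btw}{\bon}\cdot\cdot\tbinom{\bth}{2}\tbinom{1}{1}\tbinom{\btw}{\bon}\ \text{ (from site $8$)}.
\]
Two coupled solitons collide, and both change length. We will see in Example~\ref{ex:scatter} that this is an ordinary collision of four overlapping elementary solitons.
\end{ex}

We treat all states and all heights. For $r\le m$, Theorem~\ref{thm:resolution} gives a bijection between states and sequences of elementary solitons, under which every time evolution is linear. Theorem~\ref{thm:scattering} is the scattering rule for arbitrary states, and Theorem~\ref{thm:time} is the optimal separation time. These prove Conjectures~4.7, 4.9 and~4.11 of~\cite{RS22}, and Theorem~\ref{thm:uncouple} determines exactly when Conjecture~4.4 holds. For $r>m$, where the vacuum itself contains fermions, we use carriers of height $m$. Theorem~\ref{thm:tall} shows that the resulting evolution is well defined, resolves every state, and finds all solitons and their mutual scattering.

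The closest earlier work outside~\cite{RS22} is on the skew RSK dynamics of Imamura, Mucciconi and Sasamoto~\cite{IMS23}, and on its column version~\cite{IMSS26}, which projects onto the classical BBS. Those papers prove stabilisation, linearisation and scattering rules for iterated Sagan--Stanley insertion~\cite{SS90}. We show that the system of~\cite{RS22} becomes this dynamics after its particles and its holes are standardised. For standard tableaux, stabilisation and the scattering rule are therefore versions of their results, and the strategy of moving a state to a simple one by affine symmetries is theirs. We give direct proofs because we need exact inequalities for the positions.

What is new here is the identification of the two dynamics, including the finite carriers and the energies, its consequences for $\agl(m|n)$, the time bound, and the case $r>m$. The identification also expresses the standard skew RSK map, in row coordinates, as a transfer matrix, a question raised in~\cite[Remark~9.6]{IMS23}. Separation times for permutations in the height one BBS were studied in~\cite{DGGRS}, and the idea of decomposing slow solitons by collisions with fast ones appears in~\cite{LPS}.

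Sections~\ref{sec:background} and~\ref{sec:bbs} fix the crystal theory and the model. Section~\ref{sec:solitons} states the theorems and settles the conjectures. The longer proofs occupy Appendices~\ref{app:A}, \ref{app:B} and~\ref{app:C}.

\section{Background}\label{sec:background}

\subsection{Tableaux and the combinatorial $R$-matrix}
Fix $m\ge1$ and $n\ge0$. The alphabet is $\overline m<\dots<\bon<1<\dots<n$, where barred letters are \emph{even} and unbarred letters are \emph{odd}. In a semistandard tableau, rows and columns weakly increase, no even letter repeats in a column, and no odd letter repeats in a row. The KR crystal $B^{r,s}$ consists of such tableaux with $r$ rows and $s$ columns. We call an alphabet with only even letters \emph{ordinary}, and number it $1,\dots,M$.

The \emph{word} of a tableau lists its columns from left to right, each from bottom to top. The word of $b_1\otimes\dots\otimes b_L$ is the concatenation of the words of $b_L,\dots,b_1$. The product $Y\cdot X$ is obtained by column inserting the word of $Y$ into $X$, last letter first. An even letter $a$ bumps the topmost entry $\ge a$, and an odd letter bumps the topmost entry $>a$.

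By~\cite[Theorems~7.9 and~7.11]{KO21}, the combinatorial $R$-matrix satisfies the Yang--Baxter equation and is characterised by
\[
R(X\otimes Y)=\widetilde Y\otimes\widetilde X\iff Y\cdot X=\widetilde X\cdot\widetilde Y ,
\]
where $\widetilde X,\widetilde Y$ have the shapes of $X,Y$. If $X$ and $Y$ both have height $r$, the energy, normalised as in~\cite{RS22}, is
\[
H(X\otimes Y)=-\#\{\text{cells of }Y\cdot X\text{ below row }r\}.
\]

\begin{lemma}[\cite{NY97}]\label{lem:bracket}
Let $X,Y$ be two rows or two columns whose letters are ordinary and all distinct. List the letters, in decreasing order for rows and in increasing order for columns. Write ``$)$'' for a letter of $X$ and ``$($'' for a letter of $Y$, and match the brackets cyclically. Call a pair \emph{winding} if its ``$)$'' comes first in the list.

Then $R$ leaves the matched letters in their tensor factors and moves the unmatched letters to the other factor. The number of winding pairs is $\min(|X|,|Y|)+H(X\otimes Y)$ for rows, and is $-H(X\otimes Y)$ for columns of equal height.
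\end{lemma}

\subsection{Standardisation and complementation}
To \emph{standardise} a letter in a tensor product, replace its copies by distinct consecutive even letters. These increase from left to right in the word if the letter was even, and decrease if it was odd (cf.~\cite{BR87}).

\begin{lemma}\label{lem:std}
Standardisation commutes with $R$ on adjacent factors and preserves $H$.
\end{lemma}
\begin{proof}
Equal even letters form a horizontal strip and equal odd letters form a vertical strip, so the factors stay semistandard. The bumping rule above is the ordinary rule for the new letters. Hence $Y\cdot X=\widetilde X\cdot\widetilde Y$ stays true, with the same shape. Two adjacent factors receive the same set of new letters before and after $R$, because their total content is unchanged.
\end{proof}

For an ordinary tableau $X\in B^{r,s}$, define $X^*\in B^{M-r,s}$ by complementing each column and replacing each letter $i$ by $M+1-i$.

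\begin{lemma}\label{lem:dual}
Applied to each factor, $*$ commutes with $R$ and preserves $H$.
\end{lemma}
\begin{proof}
On columns, and hence on tensor products of columns, $*$ exchanges $e_i$ with $e_{M-i}$. Since $R$ is the unique isomorphism of classical crystals, it commutes with $*$. If $X,Y$ have height $r$ and total width $s$, the shapes of $Y\cdot X$ and $Y^*\cdot X^*$ are complementary in the $M\times s$ rectangle. So the second has as many cells below row $M-r$ as the first has below row $r$.
\end{proof}

\subsection{Dual Knuth moves and promotion}\label{sec:moves}
In this subsection the alphabet is ordinary. Suppose that $a-1,a,a+1$ each occur once in a word. The \emph{dual Knuth move} $\kappa_a$ does nothing if $a$ stands between the other two, and otherwise swaps the outer two of the three. In the $\gl_3$ crystal on these letters, it swaps the two elements of weight $(1,1,1)$ in each component of shape $(2,1)$. Hence it commutes with $R$ and with Schensted insertion, and preserves $H$. On a standard skew tableau it can be computed from the row word or from the column word~\cite{Hai92}.

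Promotion $\pr$ on $B^{r,s}$ satisfies $\pr e_i=e_{i+1}\pr$, with indices modulo $M$~\cite{Shi02}. On a tableau with equal columns it adds $1$ modulo $M$ to each letter. Write $|X|_M$ for the number of letters $M$ in $X$.

\begin{lemma}\label{lem:pr}
The map $\pr\otimes\pr$ commutes with $R$. For $X,Y$ of the same height $r<M$,
\[
H(\pr X\otimes\pr Y)=H(X\otimes Y)+|\widetilde X|_M-|X|_M .
\]
\end{lemma}
\begin{proof}
The first claim follows from the uniqueness of $R$. Recall that $H$ changes only under $e_0$. The change is $+1$ if $e_0$ acts on the left factor of both $X\otimes Y$ and $\widetilde Y\otimes\widetilde X$, is $-1$ if it acts on the right factor of both, and is $0$ otherwise. As $e_0$ creates a letter $M$ and $e_{M-1}$ removes one, both sides of the formula change only under $e_{M-1}$, and by this same rule. They vanish on the product of the highest weight elements, and the affine crystal is connected.
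\end{proof}

\section{Super box-ball system}\label{sec:bbs}

\subsection{Time evolution}
Until Section~\ref{sec:tall} we assume $r\le m$. The \emph{vacuum letters} are $\overline m,\dots,\overline{m-r+1}$. Let $u_\ell\in B^{r,\ell}$ be the tableau whose columns all consist of these letters. A \emph{state} is a family $p=(b_j)_{j\in\ZZ}$ in $B^{r,1}$ whose \emph{support} $\{j: b_j\neq u_1\}$ is finite. The states of~\cite{RS22} are those supported on positive sites. We write $\sigma$ for the shift by one site to the right.

Start with the carrier $c_j=u_\ell$ for $j\ll0$, and set
\[
R(c_{j-1}\otimes b_j)=b_j'\otimes c_j,\qquad T_\ell(p)=(b_j'),\qquad E_\ell(p)=-\sum_jH(c_{j-1}\otimes b_j).
\]
At a vacuum site the carrier puts down its last column and takes $u_1$ as its first column, so it eventually returns to $u_\ell$. Put $T_\infty=\lim_\ell T_\ell$ and $N_\ell=-E_{\ell-1}+2E_\ell-E_{\ell+1}$, with $E_0=0$.

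Following~\cite{RS22}, a \emph{soliton of speed $s\ge 1$} is a state $p$ whose support is a nonempty interval and which satisfies $T_\infty p=\sigma^sp$. Its \emph{length} is the size of the support. It is \emph{uncoupled} if one $N_\ell$ equals $1$ and the others vanish, and \emph{coupled} otherwise.

\subsection{Holes and particles}
A \emph{hole} of a column is a vacuum letter that it lacks. A \emph{particle} is an entry that is not a vacuum letter. A column has equally many holes and particles, and is determined by them. In line with Lemma~\ref{lem:dual}, we regard holes as even letters and give them the \emph{reverse} order, so that $\overline m$ is the largest hole.

\section{Solitons}\label{sec:solitons}

\subsection{Resolution into elementary solitons}
An \emph{elementary soliton} is a triple $\beta=(z,\hh,\pa)$. Here $z\in\ZZ$ is its position, $\hh$ is a semistandard row of holes, and $\pa$ is a semistandard row of particles of the same length $\lambda\ge1$. It places the letters of each row, in decreasing order, on the sites $z,\dots,z+\lambda-1$. In the notation of~\cite{RS22}, $\pa=V_\downarrow$ and $\hh=V_\uparrow^*$. Set
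\[
\delta(\beta,\beta')=2\min(\lambda,\lambda')+H(\hh\otimes\hh')+H(\pa\otimes\pa').
\]
This integer lies between $0$ and $2\min(\lambda,\lambda')$.

A \emph{configuration} is a sequence $D=(\beta_1,\dots,\beta_k)$ of elementary solitons. We write $z_i,\lambda_i$ for their positions and lengths, and $\delta_i=\delta(\beta_i,\beta_{i+1})$. The \emph{superposition} $\Sigma(D)$ has at each site all the holes and particles that the $\beta_i$ place there. The configuration $D[t]$ is obtained by replacing each $z_i$ with $z_i+t\lambda_i$.

\begin{dfn}
Suppose that $z_{i+1}-z_i\ge\delta_i$ whenever $\lambda_i=\lambda_{i+1}$. Then $D$ is \emph{outgoing} if its lengths weakly increase, and \emph{incoming} if they weakly decrease. An outgoing configuration is \emph{free} if $z_{i+1}-z_i\ge\delta_i$ for all $i$.
\end{dfn}

\begin{thm}\label{thm:resolution}
Let $r\le m$.
\begin{enumerate}
\item The map $T_\infty$ is invertible. Each state $p$ has a unique outgoing configuration $\Out(p)$ and a unique incoming configuration $\In(p)$ such that
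\[
T_\infty^tp=\Sigma(\Out(p)[t])\quad(t\gg0),\qquad T_\infty^tp=\Sigma(\In(p)[t])\quad(t\ll0).
\]
The maps $\Out$ and $\In$ are bijections onto the outgoing and the incoming configurations.
\item If $D$ is free, then $\Sigma(D)$ is a state and $\Out(\Sigma(D))=D$. If $D$ is incoming and $z_{i+1}-z_i\ge\delta_i+\lambda_i-\lambda_{i+1}$ for all $i$, then $\Sigma(D)$ is a state and $\In(\Sigma(D))=D$.
\item On $\Out(p)$, the evolution $T_\ell$ acts by $z_i\mapsto z_i+\min(\ell,\lambda_i)$. Moreover $E_\ell(p)=\sum_i\min(\ell,\lambda_i)$, so $N_\ell(p)$ is the number of $i$ with $\lambda_i=\ell$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:A}.

\subsection{Scattering and separation time}
An \emph{exchange} replaces two neighbours of different lengths according to
\[
(z,\hh,\pa),\ (z',\hh',\pa')\ \longmapsto\ (z'-\delta,\widetilde\hh',\widetilde\pa'),\ (z+\delta,\widetilde\hh,\widetilde\pa).
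\]
Here $\delta$ is the value for this pair, $R(\hh\otimes\hh')=\widetilde\hh'\otimes\widetilde\hh$ and $R(\pa\otimes\pa')=\widetilde\pa'\otimes\widetilde\pa$. An exchange is an involution.

\begin{thm}\label{thm:scattering}
For every state $p$, any sequence of exchanges that arranges $\In(p)$ by weakly increasing length produces $\Out(p)$.
\end{thm}

For $k=2$ this is~\cite[Theorem~4.14]{RS22}, by Lemma~\ref{lem:dual}.

\begin{ex}\label{ex:scatter}
In Example~\ref{ex:intro}, Theorem~\ref{thm:resolution}(2) gives
\[
\In(p)=(1,\btw\btw,\bon\bon),\ (1,\bth\bth,12),\ (5,\btw,\bon),\ (5,\bth,1).
\]
The exchanges at $i=2,3,1,2$ have phase shifts $2,0,0,1$, and give
\[
\Out(p)=(3,\btw,\bon),\ (4,\bth,\bon),\ (2,\btw\btw,12),\ (3,\bth\bth,\bon1).
\]
The superposition of $\Out(p)[5]$ is the final state displayed there.
\end{ex}

\begin{thm}\label{thm:time}
Suppose that the support of $p$ lies within $L$ consecutive sites.
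\begin{enumerate}
\item For $t\ge L-1$, the configuration $\Out(p)[t]$ is free, and $T_\infty^tp=\Sigma(\Out(p)[t])$.
\item For $t\ge L+1$, its members of different lengths are separated by vacuum sites.
\end{enumerate}
Neither bound can be lowered if $L\ge3$ and $2\le r\le m+n-2$.
\end{thm}

Both theorems are proved in Appendix~\ref{app:B}.

\subsection{Coupled solitons}

\begin{cor}\label{cor:classify}
The solitons of speed $s$ are exactly the states $\Sigma(\beta_1,\dots,\beta_k)$ in which $k\ge1$, every $\beta_i$ has length $s$, and
\[
\delta_i\le z_{i+1}-z_i\le s\qquad(1\le i<k).
\]
The $\beta_i$ are unique, $N_s=k$, and all other $N_\ell$ vanish. In particular:
\begin{enumerate}
\item A soliton of speed $s$ has exactly $sN_s$ particles, and is uncoupled if and only if it is elementary.
\item A soliton has speed equal to its length if and only if its columns, in reverse order, form a semistandard tableau in which each row consists only of vacuum letters or only of particles.
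\end{enumerate}
Thus Conjectures~4.11 and~4.9 of~\cite{RS22} hold.
\end{cor}
\begin{proof}
Since $\Out$ commutes with $\sigma$, we have $T_\infty p=\sigma^sp$ if and only if all lengths in $\Out(p)$ equal $s$. In that case $\Out(p)$ is free, so $p=\Sigma(\Out(p))$. The support is an interval exactly when every $z_{i+1}-z_i\le s$. This gives the classification and (1).

The length is $s+z_k-z_1$. It equals $s$ only if the $z_i$ coincide, which requires $H(\hh_i\otimes\hh_{i+1})=H(\pa_i\otimes\pa_{i+1})=-s$ for all $i$. These equations say that the particle rows stack to a $k\times s$ semistandard tableau, and that the hole rows do too. Complementing the second tableau gives an $(r-k)\times s$ tableau of vacuum letters. Placed above the first, it gives the tableau in (2). Each step can be reversed.
\end{proof}

\begin{cor}
After $L+1$ steps, a state on $L$ sites is a sequence of solitons of weakly increasing speeds, separated by vacuum sites. From then on each moves at its own speed. Thus Conjecture~4.7 of~\cite{RS22} holds.
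\end{cor}
\begin{proof}
By Theorem~\ref{thm:time}, each maximal interval of the support carries consecutive members of a free configuration, all of one length. They form a soliton by Corollary~\ref{cor:classify}.
\end{proof}

Let $v$ be a coupled soliton of speed $s$, and put $k=N_s(v)$. Conjecture~4.4 of~\cite{RS22} asks for one or more faster uncoupled solitons that \emph{uncouple} $v$. This means that, when they are placed behind $v$, the state eventually consists of uncoupled solitons on disjoint, possibly adjacent, intervals.

\begin{thm}\label{thm:uncouple}
If $r<m$ or $s<n$, then $v$ can be uncoupled by $k-1$ solitons of speed $s+1$. If $r<m$, then $k$ such solitons can leave the pieces of $v$ separated by at least $s$ vacuum sites. In the remaining case $r=m$ and $s=n$, the conjecture is false.
\end{thm}
\begin{proof}
A particle row of length $s+1$ exists exactly when $r<m$ or $s<n$. Suppose that one exists, and let $\omega$ be the largest hole. For any hole row $\hh$ of length $s$, the product $\hh\cdot\omega^{s+1}$ is a single row. Hence
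\[
R(\omega^{s+1}\otimes\hh)=\omega^s\otimes\hh\omega,\qquad H(\omega^s\otimes\hh)=0 .
\]

Place $k-1$ elementary solitons with hole row $\omega^{s+1}$ behind $v$, with gaps of $2sk+s+1$ sites. Theorem~\ref{thm:resolution}(2) identifies the incoming configuration. Exchange the fast solitons through $v$ one at a time. By induction, after $j$ of them have passed, the first $j$ slow solitons have hole row $\omega^s$. So the outgoing configuration has $z_{i+1}-z_i\ge\delta_i\ge s$ for $i<k$, and the slow solitons are disjoint. Each fast soliton is displaced by between $0$ and $2sk$, so these stay disjoint too.

If $r<m$, the smallest particle $a$ is even, and $R(a^{s+1}\otimes\pa)=a^s\otimes a\pa$. Use $k$ fast solitons with rows $\omega^{s+1}$ and $a^{s+1}$. Then all slow solitons end with rows $\omega^s$ and $a^s$, so $\delta_i=2s$ for $i<k$.

If $r=m$, all particles are odd, so no soliton has speed above $n$. Coupled solitons of speed $n$ do exist. Take two elementary solitons with particle row $12\cdots n$ at distance $n$, for which $\delta\le n$.
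\end{proof}

The failure is not only due to the demand for faster solitons. For $\agl(2|1)$ and $r=2$ we have $T_\infty=\sigma$, so the coupled soliton $\binom11$ never splits in any state.

\subsection{Heights greater than $m$}\label{sec:tall}
Let $r=m+q$ with $q\ge1$ and $n\ge1$. We keep the notation $u_\ell\in B^{m,\ell}$ of the height $m$ system. For $c\in B^{m,1}$, let $c^+\in B^{r,1}$ be obtained by adding $q$ copies of the odd letter $1$, and apply this to states site by site. The vacuum of height $r$ is $u_1^+$, the genuine highest weight element of $B^{r,1}$.

Carriers of height $r$ fail to return to their initial value~\cite[Remark~3.3]{RS22}. We define $T_\ell$ on states of height $r$ using the carrier $u_\ell\in B^{m,\ell}$ instead.

A state of height $r$ is \emph{static} if each column contains all the even letters. A state $p$ of height $m$ is \emph{saturated} if each particle row of $\Out(p)$ contains the letter $1$. Suppose that the support of $p$ lies to the right of that of a static state $\fs$. We then write $\fs*p$ for the state that agrees with $p^+$ on the support of $p$ and with $\fs$ elsewhere.

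\begin{thm}\label{thm:tall}
Let $r>m$.
\begin{enumerate}
\item On every state the carrier returns to $u_\ell$. So $T_\ell$ is well defined and conserves the letters.
\item There is a bijection $\fp\mapsto(\fs,p)$ from states of height $r$ to pairs of a static state and a saturated state. It takes $T_\ell\fp$ to $(\fs,T_\ell p)$, so the $T_\ell$ commute. For $t\gg0$ we have $T_\infty^t\fp=\fs*T_\infty^tp$.
\item If $p$ is saturated, then $T_\ell(p^+)=(T_\ell p)^+$. The solitons of height $r$ are exactly the $v^+$ with $v$ a saturated soliton of height $m$, and they scatter by Theorem~\ref{thm:scattering}.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:C}. We do not give a closed rule for the passage of a soliton through a static part.

\appendix

\section{Proof of Theorem~\ref{thm:resolution}}\label{app:A}

\subsection{Reduction to standard states}
A \emph{standard state} is a state of the ordinary system with $M=2N$ and $r=N$ in which each particle and each hole occurs exactly once. Label the particles $1,\dots,N$ from the largest to the smallest, and the holes likewise. Let $x_a$ and $y_a$ be the sites of particle $a$ and hole $a$. A standard state is then a pair of words $x,y\in\ZZ^N$ that are rearrangements of each other. Complementation swaps $x$ and $y$, so particles and holes play symmetric roles.

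Given any state $p$ with $N\geq1$ particles, standardise its particles, complement, standardise the new particles, and complement again. The result $\st(p)$ is standard. By Lemmas~\ref{lem:std} and~\ref{lem:dual}, $\st$ commutes with $T_\ell$ and preserves $E_\ell$.

Fix the number of copies of each particle and each hole. Each letter then receives an interval of labels. The map $\st$ is a bijection onto the standard states such that, for $a,a+1$ in one interval,
\begin{equation}\label{eq:descent}
x_a<x_{a+1}\ \text{ (even particle)},\qquad x_a\ge x_{a+1}\ \text{ (odd particle)},\qquad y_a<y_{a+1}\ \text{ (hole)}.
\end{equation}

Standardise a configuration in the same way, using $\pa_1\otimes\dots\otimes\pa_k$ and $\hh_1\otimes\dots\otimes\hh_k$. This preserves $\delta$ and commutes with exchanges. The rows become sets of labels $A_i$ and $C_i$. Define words $\xi,\eta$ by $\xi_a=i$ for $a\in A_i$ and $\eta_a=i$ for $a\in C_i$. The image is described by~\eqref{eq:descent}, with $x_a<x_{a+1}$ replaced by $\xi_a\le\xi_{a+1}$, its negation by $\xi_a>\xi_{a+1}$, and similarly for $\eta$.

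In Lemma~\ref{lem:bracket} the labels are listed in increasing order. Let $d(A,A')$ be the number of winding pairs, so that
\[
\delta_i=d(A_i,A_{i+1})+d(C_i,C_{i+1}).
\]

Draw a standard configuration as two diagrams $P,Q$, whose rows are indexed downwards by sites. Their $i$th columns from the right contain $A_i$ and $C_i$ in increasing order, starting in row $z_i$. The greatest number of rows that $A_i$ and $A_{i+1}$ can share in a standard skew tableau is the number of non-winding pairs. Hence $P$ is a standard skew tableau if and only if
\begin{equation}\label{eq:overlap}
z_{i+1}-z_i\ge d(A_i,A_{i+1})+\max(\lambda_i-\lambda_{i+1},0)\qquad\text{for all }i,
\end{equation}
and similarly for $Q$. This holds for both kinds of configuration in Theorem~\ref{thm:resolution}(2).

In a standard skew tableau, $x_a<x_{a+1}$ is equivalent to $\xi_a\le\xi_{a+1}$. So, for these configurations, $D$ is in the image of $\st$ if and only if $\Sigma(D)$ is, and $\st$ commutes with $\Sigma$. We check below that~\eqref{eq:descent} is preserved forwards and backwards in time. It therefore suffices to prove Theorem~\ref{thm:resolution}, and the assertions of Theorems~\ref{thm:scattering} and~\ref{thm:time}(1),(2), for standard states.

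\subsection{The skew RSK dynamics}
To \emph{cross} two integers, add $1$ to both if they are equal, and do nothing otherwise. The \emph{rotation} $\pi_x$ crosses $x_1$ with $y_1,\dots,y_N$ in turn, and then moves it to the end of $x$. Define $\pi_y$ symmetrically. Both are invertible. The maps $\pi_x^N$ and $\pi_y^N$ perform the same $N\times N$ grid of crossings, and we call this map $T$. A \emph{move} is a rotation, or a dual Knuth move on the particle labels or on the hole labels.

Every standard state records the row indices of a pair $(P,Q)$ of standard skew tableaux of one shape, as we may put different rows in disjoint columns. The row word of $P$ is the word of the particles. In these terms, $\pi_y$ is the internal insertion of~\cite{SS90}. The entry of $P$ in the cell where $Q$ has $1$ is removed and row inserted into the next row. The labels of $Q$ drop by one, and the new cell receives $N$.

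Row insertion commutes with dual Knuth moves, and preserves the order of $a$ and $a+1$ in the row word. Using also the symmetry between $x$ and $y$, we see that $T$ commutes with all moves, and that $T^{\pm1}$ preserves~\eqref{eq:descent}.

Moves also act on standard configurations. The move $\kappa_a$ acts on the column word of $P$ and fixes the positions. On $\xi$, it is the elementary Knuth transformation of $\xi_{a-1}\xi_a\xi_{a+1}$. The rotation $\pi_x$ moves the first letter $\xi_1$ to the end of $\xi$, and adds $1$ to $z_{\xi_1}$. Moves on holes are defined symmetrically. All moves commute with $D\mapsto D[t]$, and $\pi_x^ND=\pi_y^ND=D[1]$.

\begin{lemma}\label{lem:gap}
Moves commute with exchanges. The number $g_i=z_{i+1}-z_i-\delta_i$ does not decrease under a move if $\lambda_i\le\lambda_{i+1}$, and is unchanged if $\lambda_i=\lambda_{i+1}$.
\end{lemma}
\begin{proof}
For dual Knuth moves, see Section~\ref{sec:moves}. The rotation $\pi_x$ preserves the cyclic matching of $A_i$ with $A_{i+1}$. If the label $1$ lies in neither set, nothing changes. Otherwise there are three cases.
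\begin{itemize}
\item The label $1$ is matched and lies in $A_i$. Its pair stops winding, so $z_i$ rises and $\delta_i$ falls by one.
\item It is matched and lies in $A_{i+1}$. Its pair starts winding, so $z_{i+1}$ and $\delta_i$ both rise by one.
\item It is unmatched. Then it lies in the longer row, whose position rises by one, and $\delta_i$ is unchanged.
\end{itemize}
This gives the claims about $g_i$. In each case exactly one of $z_{i+1}-\delta_i$ and $z_i+\delta_i$ rises. By Lemma~\ref{lem:bracket}, it is the position of the row that contains $1$ after the exchange.
\end{proof}

\begin{lemma}\label{lem:free}
If $D$ is free, then $\gamma D$ is free and $\gamma\Sigma(D)=\Sigma(\gamma D)$ for every move $\gamma$. In particular, $T\Sigma(D)=\Sigma(D[1])$.
\end{lemma}
\begin{proof}
Freeness is preserved by Lemma~\ref{lem:gap}. By~\eqref{eq:overlap}, $P$ and $Q$ are standard, which settles the dual Knuth moves. By symmetry it remains to treat $\pi_y$.

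Let $1\in C_j$. If $j<k$, then $1$ is matched with a label of $C_{j+1}$, because $\lambda_j\le\lambda_{j+1}$. This pair is winding, so $d(C_j,C_{j+1})\ge1$ and
\[
z_{j+1}-(z_j+1)\ge d(A_j,A_{j+1}).
\]
Thus $P$ stays standard when the column $A_j$ slides down by one row, and this is also true if $j=k$. So each entry of $A_j$ exceeds the entries of the next row that lie to the left of its column. In the insertion it therefore bumps the entry just below it, and the last one creates a cell in the same column. This is the action of $\pi_y$ on $D$.
\end{proof}

The next lemma is the stabilisation phenomenon of~\cite{IMS23}, with the asymptotic states described exactly.

\begin{lemma}\label{lem:stable}
For each standard state $p$ there is a unique outgoing $D$ with $T^tp=\Sigma(D[t])$ for $t\gg0$.
\end{lemma}
\begin{proof}
Represent $p$ by $(P,Q)$, with positive column indices, and iterate $\pi_y$. A bumping path moves weakly to the left. So the sum of the column indices of the cells never increases, and is eventually constant. From then on every bumping path is vertical. Hence the nonempty columns form a configuration on which $\pi_y$ acts as it does on configurations, while $P$ and $Q$ stay standard.

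As the tops of the columns stay in order forever, the lengths weakly increase. Suppose that $\lambda_i=\lambda_{i+1}$. A cyclic word with equally many opening and closing brackets has a rotation with no winding pair. So $d(C_i,C_{i+1})=0$ at some later step. At that step~\eqref{eq:overlap} gives $g_i\ge0$, and $g_i$ is constant. This proves existence.

For large $t$, solitons of different lengths are far apart. The number of particles at each site then determines the pairs $(z_i,\lambda_i)$, and hence the shape of $P$ and $Q$. Their rows increase, so the state determines their entries. This proves uniqueness.
\end{proof}

Define $\Out(p)=D$, for now with $T$ in place of $T_\infty$. If $D$ is outgoing, then $D[t]$ is free for large $t$. So Lemma~\ref{lem:free} and the invertibility of $T$ show that $\Out$ is a bijection. They also show that it commutes with moves, and that $\Out(\Sigma(D))=D$ for free $D$.

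Let $\rho$ negate all sites and replace each label $a$ by $N+1-a$. On configurations, it also reverses the order of the solitons. It commutes with $\Sigma$ and with exchanges. It conjugates $T$ and the rotations to their inverses, and $\kappa_a$ to $\kappa_{N+1-a}$. It interchanges the two kinds of configuration in Theorem~\ref{thm:resolution}(2). Hence $\In=\rho\circ\Out\circ\rho$ has the required properties, and commutes with moves.

Call a configuration \emph{sorted} if $\xi$ and $\eta$ weakly increase. Then $\delta_i=2\min(\lambda_i,\lambda_{i+1})$, and exchanges keep it sorted. The following is the cyclage of Lascoux and Sch\"utzenberger~\cite{LS81}.

\begin{lemma}\label{lem:cyclage}
Any standard configuration can be sorted by a sequence of moves that does not change $z_1$.
\end{lemma}
\begin{proof}
Use Knuth transformations to make $\xi$ the row word of a tableau. If this tableau has more than one row, then $\xi_1\ge2$. In that case apply $\pi_x$, which fixes $z_1$, and repeat.

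Suppose that this never stops. Let $j$ be the smallest letter that is rotated infinitely often, and wait until no smaller letter is rotated. Consider the subtableau of letters $\le j$. Rotating a larger letter does not change it. Rotating $j$ removes a $j$ from a lower row and appends it to the first row. This can happen only finitely often, a contradiction. Now treat $\eta$ in the same way.
\end{proof}

\subsection{Comparison with the carrier}
The use of Weyl group operators below is in the spirit of~\cite{HKT01}.

\begin{lemma}\label{lem:commute}
On standard states, every move commutes with $T_\ell$ and preserves $E_\ell$.
\end{lemma}
\begin{proof}
By complementation it suffices to treat moves on particles. Work in a finite window with wide vacuum margins. There a chain of $R$-matrices takes $u_\ell\otimes p$ to $T_\ell p\otimes u_\ell$. Classical crystal operators commute with this chain and preserve each of its energies. Since $u_\ell$ has no particles, the claim follows for $\kappa_a$.

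Now apply $S_N\cdots S_1\pr$ to the whole chain, where $S_i$ is the crystal reflection. Promotion commutes with the chain, and the corrections in Lemma~\ref{lem:pr} telescope to zero. So the total energy is preserved.

After promotion, particle $1$ is the letter $1$ and the vacuum letters are $2,\dots,N+1$. Just before $S_i$ acts, this particle is the unique letter $i$, say at site $j$. The letter $i+1$ is missing from exactly one column, the site of hole $i$. If that site is not $j$, the letter $i$ is bracketed with the $i+1$ at site $j$. Otherwise it is bracketed with the $i+1$ at site $j+1$.

The reflection changes every other $i+1$ to $i$, including those in the carrier. Afterwards $i$ is a vacuum letter and $i+1$ is the particle. The particle and the hole have moved to $j+1$ if they shared a site, and have stayed put otherwise. This is a crossing. So the new chain takes $u_\ell\otimes\pi_xp$ to $\pi_xT_\ell p\otimes u_\ell$.
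\end{proof}

\begin{prop}
Theorem~\ref{thm:resolution}(3) holds for standard states. In particular, $T_\infty=T$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:commute}, the claim for $p$ is equivalent to the claim for any image of $p$ under moves. By Lemma~\ref{lem:cyclage} and a power of $T$, we may assume that $p=\Sigma(D)$ with $D$ free and sorted. Then $z_{i+1}-z_i\ge2\lambda_i$, and $x=y$ is strictly increasing.

So $p$ is the standardisation of a state of the Takahashi--Satsuma system, which is the case $m=2$, $n=0$, $r=1$. This state has blocks of $\lambda_i$ balls, each followed by at least $\lambda_i$ empty boxes. A carrier of capacity $\ell$ arrives empty at each block. It picks up $\min(\ell,\lambda_i)$ balls, each contributing $1$ to $E_\ell$, and puts them down just after the block. Thus the block advances by $\min(\ell,\lambda_i)$, and the configuration stays free.
\end{proof}

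This completes the proof of Theorem~\ref{thm:resolution}.

\section{Proofs of Theorems~\ref{thm:scattering} and~\ref{thm:time}}\label{app:B}

\subsection{The sorted case}
For a sorted configuration, put
\[
\theta_i=z_i-2\sum_{j<i}\min(\lambda_i,\lambda_j).
\]
An exchange simply swaps the pairs $(\lambda_i,\theta_i)$ and $(\lambda_{i+1},\theta_{i+1})$. If $\lambda_i=\lambda_{i+1}$, then $g_i=\theta_{i+1}-\theta_i$. The next lemma is classical, and we derive it from the Toda molecule equation, following the approach of~\cite{NTT99}.

\begin{lemma}\label{lem:toda}
Suppose that $\Out(p)$ is sorted. Then $\In(p)$ is the sorted configuration with the same pairs $(\lambda_i,\theta_i)$, arranged by decreasing length, with equal lengths in their original order. Moreover, $\min\supp p=\min_i\theta_i$.
\end{lemma}
\begin{proof}
The words $x,y$ are strictly increasing for large times, hence for all times. So $p$ is a Takahashi--Satsuma state. In one step, each block is emptied and a new block begins just after it. Thus there are always $k$ blocks, and the $i$th occupies an interval $[z_i^t,z_i^{t+1})$ at time $t$.

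Put $\tau_i^t=z_1^t+\dots+z_i^t$, with $\tau_0^t=0$ and $\tau_{k+1}^t=\infty$. The carrier enters the $i$th gap with $(\tau_i^{t+1}-\tau_i^t)-(\tau_{i-1}^{t+2}-\tau_{i-1}^{t+1})$ balls, and the gap has length $z_{i+1}^t-z_i^{t+1}$. The smaller of these two numbers is $z_i^{t+2}-z_i^{t+1}$. Rearranging gives
\begin{equation}\label{eq:toda}
\tau_i^t+\tau_i^{t+2}=\min\bigl(2\tau_i^{t+1},\ \tau_{i+1}^t+\tau_{i-1}^{t+2}\bigr).
\end{equation}

We claim that
\begin{equation}\label{eq:tau}
\tau_i^t=\min_{|I|=i}\Bigl(\sum_{j\in I}(\theta_j+t\lambda_j)+2\sum_{j<l,\ j,l\in I}\min(\lambda_j,\lambda_l)\Bigr),
\end{equation}
where $I\subseteq\{1,\dots,k\}$. Let $\zeta_j=j\epsilon^{\lambda_j}$ and $f_t=\sum_j\epsilon^{\theta_j}\zeta_j^t$. By the Cauchy--Binet formula,
\[
\Delta_i^t:=\det(f_{t+a+b})_{0\le a,b<i}=\sum_{|I|=i}\ \prod_{j\in I}\epsilon^{\theta_j}\zeta_j^t\prod_{j<l,\ j,l\in I}(\zeta_j-\zeta_l)^2 .
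\]
All terms have positive leading coefficient in $\epsilon$, so the order of $\Delta_i^t$ is the right side of~\eqref{eq:tau}. The Desnanot--Jacobi identity
\[
\Delta_i^t\Delta_i^{t+2}=(\Delta_i^{t+1})^2+\Delta_{i+1}^t\Delta_{i-1}^{t+2}
\]
shows that these orders satisfy~\eqref{eq:toda}. For $t\gg0$ the minimum is attained at $I=\{1,\dots,i\}$, so~\eqref{eq:tau} holds there. Equation~\eqref{eq:toda} determines $\tau^t$ from $\tau^{t+1}$ and $\tau^{t+2}$, by descending induction on $i$. This proves the claim for all $t$.

For $t\ll0$ the minimum selects the longest solitons, with ties going to the smallest $\theta_j$. This gives $\In(p)$. Taking $i=1$ and $t=0$ gives the last assertion.
\end{proof}

\subsection{The general case}

\begin{prop}\label{prop:support}
Let $D$ be obtained from $\Out(p)$ by exchanges. If its lengths weakly decrease, then $D=\In(p)$. In all cases,
\[
z_1\ge\min\supp p,\qquad z_k+\lambda_k-1\le\max\supp p .
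\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:cyclage}, some product $\gamma$ of moves sorts $D$ and fixes $z_1$. By Lemma~\ref{lem:gap}, $\gamma D$ and $\Out(\gamma p)$ are related by exchanges, so Lemma~\ref{lem:toda} applies to $\gamma p$. Exchanges never reorder equal lengths. So if the lengths decrease, then $\gamma D=\In(\gamma p)=\gamma\In(p)$, and hence $D=\In(p)$.

No move shifts the left end of the support to the left. Also $z_1$ is the first of the numbers $\theta_i$ for $\gamma D$. Therefore
\[
z_1\ge\min\supp\gamma p\ge\min\supp p .
\]
By the first assertion, $\rho D$ is related by exchanges to $\rho\In(p)=\Out(\rho p)$. Applying the inequality to $\rho D$ gives the other bound.
\end{proof}

Exchanges are involutions, so the first assertion proves Theorem~\ref{thm:scattering}.

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Let $\supp p\subseteq[1,L]$, and suppose that $\lambda_i<\lambda_{i+1}$ in $\Out(p)$. Exchange soliton $i+1$ all the way to the left. Its position drops first by $\delta_i$, and then by further nonnegative amounts. Proposition~\ref{prop:support} gives $z_{i+1}-\delta_i\ge1$. Exchanging soliton $i$ all the way to the right gives $z_i+\delta_i+\lambda_i-1\le L$. Hence, for $t\ge0$,
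\[
(z_{i+1}+t\lambda_{i+1})-(z_i+t\lambda_i)\ge t-L+\lambda_i+2\delta_i .
\]
The right side is at least $\delta_i$ when $t\ge L-1$, and at least $\lambda_i+1$ when $t\ge L+1$. With Theorem~\ref{thm:resolution}, this proves (1) and (2).

For optimality, choose holes $h<h'$ and particles $a<a'$. Let $p$ be the superposition of $(1,hh',aa')$ and $(L,h',a')$. This pair has $\delta=0$, and is $\In(p)$ by Theorem~\ref{thm:resolution}(2). So $\Out(p)[t]$ has positions $L+t$ and $1+2t$, again with $\delta=0$. It is free only for $t\ge L-1$, and has a vacuum site between its two members only for $t\ge L+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tall}}\label{app:C}

\subsection{The carrier of width one}
Let $c\in B^{m,1}$ and $b\in B^{r,1}$. By Lemmas~\ref{lem:bracket} and~\ref{lem:std},
\[
R(c\otimes b)=(c\cup K)\otimes(b\setminus K),
\]
where $K$ consists of the $q$ unmatched letters of $b$. We say that these letters are \emph{kept} at the site. In the list of brackets, equal even letters appear with that of $b$ first, and equal odd letters with those of $c$ first.

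\begin{lemma}\label{lem:kept}
\begin{enumerate}
\item If $c$ has no letter greater than $1$, then no even letter is kept.
\item If $b$ contains all even letters, then $R(u_\ell\otimes b)=b\otimes u_\ell$.
\item The map $T_1$ is well defined and bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e\in b$ be even, and suppose that the alphabet has $\nu$ even letters $\ge e$. Read the list from the bracket of $e$ through the $1$'s of $c$. There are at most $\nu$ opening brackets, and at least $m-(m-\nu)=\nu$ closing brackets. So $e$ is matched, which proves (1).

For (2), both $b\cdot u_\ell$ and $u_\ell\cdot b$ are the column $b$ followed by $u_\ell$.

After one vacuum site the carrier is contained in $u_1^+$. By (1), it equals $u_1$ after the next. Now run $R^{-1}$ from the right. If $c\cup K=u_1^+$, then (1) gives $K=1^q$ and $c=u_1$. So the inverse is also well defined.
\end{proof}

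\subsection{Saturated states}
A row contains the odd letter $1$ at most once. So, by Theorem~\ref{thm:resolution}, a state $p$ of height $m$ is saturated if and only if its number of $1$'s equals $E_1(p)$. This property is preserved by every $T_\ell$.

\begin{lemma}\label{lem:transparent}
A state $p=(c_j)$ of height $m$ is saturated if and only if
\begin{equation}\label{eq:transparent}
R(c_{j-1}\otimes c_j^+)=c_{j-1}^+\otimes c_j\qquad\text{for all }j.
\end{equation}
\end{lemma}
\begin{proof}
Consider the cyclic matching for $c_{j-1}\otimes c_j$. Let $a_j$ be the number of pairs that pass over the point between the $1$'s of $c_{j-1}$ and the $1$'s of $c_j$. Passing to $c_j^+$ inserts $q$ opening brackets at this point. The kept letters are $1^q$ if and only if these brackets stay unmatched, that is, if and only if $a_j=0$.

Exactly $-H(c_{j-1}\otimes c_j)$ pairs pass over the start of the list. Counting brackets from there gives
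\[
a_j=-H(c_{j-1}\otimes c_j)+\#\{\text{even letters of }c_j\}-\#\{\text{even letters of }c_{j-1}\}-\#\{1\text{'s of }c_{j-1}\}.
\]
The $R$-matrix on $B^{m,1}\otimes B^{m,1}$ is the identity, so $E_1(p)=-\sum_jH(c_{j-1}\otimes c_j)$. Hence $\sum_ja_j$ is $E_1(p)$ minus the number of $1$'s in $p$. The lemma follows because $a_j\ge0$.
\end{proof}

\begin{lemma}\label{lem:plus}
If $p$ is saturated, then the carrier returns to $u_\ell$ on $p^+$, and $T_\ell(p^+)=(T_\ell p)^+$.
\end{lemma}
\begin{proof}
Work in a large window of $W$ sites. Let $\Theta$ pass $W$ factors $B^{m,1}$ through $W$ factors $B^{r,1}$ by $R$-matrices. By~\eqref{eq:transparent}, each factor $u_1$ shifts $p^+$ by one site and leaves with the column of $p$ at the end of the window. So
\[
\Theta(u_1^{\otimes W}\otimes p^+)=(u_1^+)^{\otimes W}\otimes p .
\]

Now pass the carrier $u_\ell$ through both sides. On the left we obtain $u_1^{\otimes W}\otimes\fp'\otimes c$, for some $\fp'$ and $c$. On the right we obtain $(u_1^+)^{\otimes W}\otimes T_\ell p\otimes u_\ell$. By the Yang--Baxter equation, $c=u_\ell$ and
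\[
\Theta(u_1^{\otimes W}\otimes\fp')=(u_1^+)^{\otimes W}\otimes T_\ell p .
\]
Since $T_\ell p$ is saturated and $\Theta$ is injective, $\fp'=(T_\ell p)^+$.
\end{proof}

\subsection{Splitting off the static part}

\begin{lemma}\label{lem:split}
For each state $\fp$ of height $r$, there are a static $\fs$ and a saturated $p$ such that $T_1^t\fp=\fs*\sigma^tp$ for $t\gg0$.
\end{lemma}
\begin{proof}
Call a missing even letter a hole. If there is none, $\fp$ is static. Otherwise, let $h(t)$ be the leftmost site with a hole in $T_1^t\fp$. The carrier reaches it as $u_1$. So the sites before it never change again, and $h(t+1)>h(t)$. In each step, every letter is either kept or moved one site to the right.

Consider the finitely many letters greater than $1$ at sites $\ge h(t)$. Their number does not increase, so it is eventually constant. From then on, the sum of $(\text{site}-t)$ over these letters drops whenever one of them is kept. Each term is at least $h(0)$. So eventually none of them is kept, and they lie at sites $\le t+J$ for a constant $J$.

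By Lemma~\ref{lem:kept}(1), an even letter can then be kept only at a site $t+i+1$ with $h(0)\le i\le J$. Let $F_t(i)$ count the holes at sites $\le t+i$ at time $t$. The carrier that leaves a site has the holes of that site, and one more for each even letter kept there. Therefore
\[
F_{t+1}(i)=F_t(i)-\#\{\text{even letters kept at site }t+i+1\}.
\]
Since $F_t(i)\ge0$, eventually no even letter is kept.

At such a time $t$, every site $j\ge h(t)$ keeps exactly $1^q$. Its column is thus $c_j^+$, where $c_j$ is the carrier that leaves it. The carriers $p'=(c_j)$ satisfy~\eqref{eq:transparent}, so $p'$ is saturated. We have $T_1^t\fp=\fs*p'$ with $\fs$ static, and $T_1(\fs*p')=\fs*\sigma p'$. Take $p=\sigma^{-t}p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tall}]
The pair $(\fs,p)$ in Lemma~\ref{lem:split} is clearly unique. Since $T_1$ is bijective and $T_1(\fs*p')=\fs*\sigma p'$ for saturated $p'$, every pair arises from exactly one state. In particular, the pair of $\fs*p'$ is $(\fs,p')$.

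Fix a large $t$ and a large window. Then $R$-matrices take $u_1^{\otimes t}\otimes\fp$ to $(\fs*\sigma^tp)\otimes u_1^{\otimes t}$. Pass $u_\ell$ through both. By Lemmas~\ref{lem:kept}(2) and~\ref{lem:plus}, the second becomes
\[
(\fs*\sigma^tT_\ell p)\otimes u_1^{\otimes t}\otimes u_\ell .
\]
By the Yang--Baxter equation, the carrier also returns to $u_\ell$ on $\fp$, and $T_1^tT_\ell\fp=\fs*\sigma^tT_\ell p$. This proves (1), and shows that $T_\ell\fp$ corresponds to $(\fs,T_\ell p)$.

For $t\gg0$, the support of $T_\infty^tp$ lies to the right of that of $\fs$. The states $T_\infty^t\fp$ and $\fs*T_\infty^tp$ then have the same pair, which completes (2).

Finally, suppose that $T_\infty\fp=\sigma^s\fp$ with $s\ge1$. Then $\fs=\sigma^s\fs$ and $T_\infty p=\sigma^sp$. So $\fs$ is the vacuum and $\fp=p^+$. Conversely, Lemma~\ref{lem:plus} shows that $p\mapsto p^+$ carries the dynamics of saturated states to height $r$. A state of well separated saturated solitons is saturated, so this includes their collisions, and (3) follows.
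\end{proof}

\end{document}
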